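\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathrm{D}^b}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Perf}{Perf}

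\begin{document}

\title[Categorical Torelli for Gushel--Mukai fourfolds]{Gluing objects and the refined categorical Torelli theorem for all Gushel--Mukai fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth Gushel--Mukai fourfold, ordinary or special, is determined up to isomorphism by its Kuznetsov component together with the projections of $\cU$ and $\cO(-H)$. This answers a question of Pertusi--Stellari and Guo--Liu--Zhang. The first object alone suffices if the fourfold is not Hodge-special. In general it does not: on infinitely many Hodge-special divisors, a Zariski dense set of period partners share the same category and the same object.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kuznetsov components of Fano fourfolds and Torelli problems}
The derived category of a Gushel--Mukai (GM) fourfold $X$ decomposes as
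\[
\D(X)=\langle \Ku(X),\cO_X,\cU^\vee,\cO_X(H),\cU^\vee(H)\rangle,
\]
where $\cU$ is the rank two tautological bundle and $\Ku(X)$ is a K3 category \cite{KP18}. A basic problem is to find out how much of $X$ this category remembers.

It cannot remember everything. GM fourfolds have $24$ moduli and their periods have $20$, and by \cite{KP23} the Kuznetsov component is constant on each four-dimensional family of period partners. Guo, Liu and Zhang \cite{GLZ} proved that a very general $X$ is determined by $\Ku(X)$ up to period partners and duals, hence up to birational equivalence. Following \cite[Question 6.5]{PS}, they ask in \cite[Section 1.4.2]{GLZ} what must be added to $\Ku(X)$ to recover $X$ itself.

\subsection{Main Results}
Let $\pr\colon\D(X)\to\Ku(X)$ be the left adjoint of the inclusion. We call
\[
P_X:=\pr(\cU)
\]
the \emph{gluing object} of $X$. The Mukai lattice $\tH(X)$ of $\Ku(X)$ contains two canonical orthogonal classes $\Lambda_1,\Lambda_2$ of square $2$, and $[P_X]=\pm\Lambda_1$. An equivalence $\Phi$ of Kuznetsov components induces a Hodge isometry $\Phi^H$ of Mukai lattices. Our first theorem has no generality assumption.

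\begin{theorem}\label{main1}
Let $X$ and $X'$ be smooth GM fourfolds, and let $\Phi\colon\Ku(X)\to\Ku(X')$ be an equivalence with $\Phi(P_X)\cong P_{X'}$. Assume that one of the following holds:
\begin{enumerate}
\item $\Phi(\pr(\cO_X(-H)))\cong\pr(\cO_{X'}(-H'))$;
\item $\Phi^H(\Lambda_2)=\pm\Lambda_2'$;
\item $X$ is not Hodge-special.
\end{enumerate}
Then there is an isomorphism $f\colon X\to X'$ such that $f_*=\Phi^H$ on Mukai lattices.
\end{theorem}

Conversely, an isomorphism preserves $H$ and $\cU$, so it induces an equivalence respecting both objects. The main step of the proof shows that the gluing object accounts exactly for the four parameters that the category forgets.

\begin{theorem}\label{main2}
Let $X$ be a smooth GM fourfold. Then
\[
\RHom(P_X,P_X)=\CC\oplus\CC^4[-1]\oplus\CC[-2].
\]
Varying the gluing object along the fibre of the local period map $\wp$ defines an isomorphism
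\[
\nu_X\colon\ker(d\wp_X)\xrightarrow{\ \sim\ }\Ext^1(P_X,P_X).
\]
\end{theorem}

Given Theorem~\ref{main2}, we deform $X$, $X'$ and $\Phi$ together while keeping the two gluing objects matched. This reaches very general fourfolds, where we can use the identification in \cite{GLZ} of a Bridgeland moduli space with the double dual EPW sextic. The argument never requires $P_X$ to be stable, and it allows the EPW sextics of $X$ to have singular double covers.

For prime Fano threefolds of genus at least six, one gluing object determines the variety \cite{JLLZ,JLZ}. Our last theorem shows that this fails for fourfolds.

\begin{theorem}\label{main3}
Let $m>0$ be a multiple of $4$ which is not a square. There is a GM fourfold $X$ of discriminant $8m$ such that the period partners $X'$ admitting an equivalence $\Ku(X)\simeq\Ku(X')$ with $P_X\mapsto P_{X'}$ are Zariski dense in the four-dimensional family of all period partners of $X$.
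\end{theorem}

This is the largest possible failure, because the set of such $X'$ is always countable (Corollary~\ref{count}).

\subsection{Related work}
\subsubsection{Categorical Torelli theorems}
Huybrechts and Rennemo \cite{HR} proved that a cubic fourfold is determined by its Kuznetsov component and the degree shift functor; see also \cite[Appendix A]{BLMS}. The strategy of deforming an equivalence to a generic situation comes from their work and from Addington--Thomas \cite{AT}. For cubics the period map has no positive-dimensional fibres, so no analogue of Theorem~\ref{main2} is needed. The use of gluing objects is taken from \cite{JLLZ,JLZ}.

\subsubsection{Kuznetsov components of GM fourfolds}
Equivalences that preserve the lattice $\langle\Lambda_1,\Lambda_2\rangle$ detect period partners and duals \cite{BP}, \cite[Remark 9.5]{GLZ}. The moduli space with class $\Lambda_1$ and the position of $P_X$ in it were found in \cite{GLZ} for very general $X$, and the very general case of Theorem~\ref{main1} is a short consequence of that paper. More recently, Li Bassi \cite{Li} identified the derived categories of smooth double EPW sextics with the Hilbert square of $\Ku(X)$.

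\subsection{Further questions}
Our results concern isomorphism classes. They do not decide the Kuznetsov--Perry conjecture \cite{KP23}, that equivalent Kuznetsov components force birationality, for Hodge-special fourfolds. The examples in Theorem~\ref{main3} are period partners and hence birational. We also do not treat GM fivefolds and sixfolds.

\subsection{Organization of the paper}
Sections~\ref{geom} and~\ref{kuz} collect the facts that we use. Section~\ref{glue} contains two computations with the gluing object. We prove Theorem~\ref{main2} in Section~\ref{deform}, Theorem~\ref{main1} in Section~\ref{torelli}, and Theorem~\ref{main3} in Section~\ref{special}.

\subsection{Notation and conventions}
\begin{itemize}
\item The ground field is $\CC$, and all GM fourfolds are smooth.
\item Equivalences are exact and $\CC$-linear. Equivalences between Kuznetsov components of GM fourfolds are of Fourier--Mukai type by \cite{LPZ}.
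\item The Mukai pairing is $(v,w)=-\chi(v,w)$, and $\ext^i=\dim\Ext^i$.
\item ``Very general'' means outside countably many proper closed subsets.
\end{itemize}

\section{Geometry of Gushel--Mukai fourfolds and their periods}\label{geom}

Let $V$ be a five-dimensional vector space. A GM fourfold $X$ has a Gushel map to $\Gr(2,V)$. If $X$ is \emph{ordinary}, this map identifies $X$ with the intersection of $\Gr(2,V)$, a hyperplane and a quadric. If $X$ is \emph{special}, it is a double cover of a linear section of codimension two, branched along a quadric section.

We write $0\to\cU\to V\otimes\cO_X\to\cQ\to0$ for the tautological sequence on $X$. We have $\cU^\vee\cong\cU(H)$, $\omega_X=\cO_X(-2H)$ and $H^0(X,\cU^\vee)=V^\vee$; see \cite{DK18}. Put
\[
\Omega:=\ker\big({\textstyle\bigwedge^2}V^\vee\to H^0(X,\cO_X(H))\big).
\]
It has dimension $1$ in the ordinary case and $2$ in the special case.

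\begin{lemma}\label{omega}
Every non-zero form in $\Omega$ has rank $4$. The kernel of the multiplication map $V^\vee\otimes V^\vee\to H^0(X,\cU^\vee\otimes\cU^\vee)$ is $\Omega$.
\end{lemma}

\begin{proof}
A form of rank $2$ defines a hyperplane section of $\Gr(2,V)$ which is singular along a plane. The image of $X$ is cut out in this section by one more hypersurface, which meets the plane. So the image would be singular. This is impossible, as $X$ is smooth and flat over its image.

For the second claim it suffices to see that $\Sym^2V^\vee\to H^0(\Sym^2\cU^\vee)$ is injective. The lines through a point of $\PP(V)$ form a $\PP^3$ in $\Gr(2,V)$, and this $\PP^3$ meets the image of $X$. Hence the lines $\PP(\cU_x)$, $x\in X$, cover $\PP(V)$, and no quadric contains them all.
\end{proof}

Each $X$ has Lagrangian data $(V_6,V_5,A)$ and a dual EPW sextic $Y_{A^\perp}\subset\PP(V_6^\vee)$. The point $[V_5]\in Y_{A^\perp}$ is the \emph{Pl\"ucker point}. Two GM fourfolds are \emph{period partners} if their pairs $(V_6,A)$ are isomorphic. We use the following facts.

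\begin{itemize}
\item[(M1)] GM fourfolds form a smooth, irreducible, separated Deligne--Mumford stack of dimension $24$. The special ones have codimension $2$ \cite{KP18,DK20}.
\item[(M2)] On an \'etale chart $B$ of this stack, the local period map $\wp\colon B\to\cD$ of the vanishing cohomology $H^4_{\mathrm{van}}$ is a submersion, and $\dim\cD=20$ \cite[Section 4]{DIM}.
\item[(M3)] Ordinary GM fourfolds with isomorphic Lagrangian data are isomorphic. A linear isomorphism carrying $Y_{A^\perp}$ to $Y_{A'^\perp}$ carries $A$ to $A'$ \cite[Theorem 3.10, Proposition B.8]{DK18}.
\item[(M4)] The members of a connected family with constant period are period partners. The period partners of $X$ form an irreducible family of dimension four \cite{DK18,DK19}.
\end{itemize}

\section{Kuznetsov components and Bridgeland moduli spaces}\label{kuz}

The Serre functor of $\Ku(X)$ is $[2]$. Its Hochschild cohomology is that of a K3 surface, so $\HH^{<0}=\HH^1=0$ \cite{KP18}. The Mukai lattice $\tH(X)$ is the topological K-group of $\Ku(X)$. It is even and unimodular of signature $(4,20)$, and it carries a Hodge structure of weight two.

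Its lattice $\cN(X)$ of Hodge classes contains the primitive sublattice $\langle\Lambda_1,\Lambda_2\rangle$, where
\[
c_1(\Lambda_1)=0,\qquad c_1(\Lambda_2)=2H.
\]
Up to a Tate twist and the sign of the form, $\langle\Lambda_1,\Lambda_2\rangle^\perp$ is Hodge isometric to $H^4_{\mathrm{van}}(X,\ZZ)$ \cite{Pert}. The fourfold is not Hodge-special exactly when $\cN(X)=\langle\Lambda_1,\Lambda_2\rangle$. The categories, the lattices and the projection functor all exist in families, and the classes $\Lambda_i$ are flat.

\begin{theorem}[\cite{PPZ}]\label{ppz}
The category $\Ku(X)$ carries Bridgeland stability conditions with the following properties. For $\sigma$ generic with respect to a class $v\in\cN(X)$ of square $2$, the $\sigma$-stable objects of class $v$ and fixed phase form a projective hyperk\"ahler fourfold $M$. The Mukai homomorphism $v^\perp\to H^2(M,\ZZ)$ is a Hodge isometry. If $\cN(X)$ contains a non-zero isotropic class, then $\Ku(X)$ is equivalent to the derived category of a twisted K3 surface.
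\end{theorem}

\begin{theorem}[\cite{GLZ}]\label{glz}
Let $X$ be very general.
\begin{enumerate}
\item Every non-zero object $E\in\Ku(X)$ with $\ext^1(E,E)\le4$ is stable for every stability condition.
\item The object $P_X$ is stable of class $\pm\Lambda_1$. The moduli space containing it is isomorphic to the double cover $\tY_{A^\perp}$ of $Y_{A^\perp}$.
\item Under this isomorphism, $P_X$ is one of the two distinct points above the Pl\"ucker point.
\end{enumerate}
\end{theorem}

These are Proposition 4.7, Theorem 8.2 and Remark 7.8 of \cite{GLZ}, together with Proposition 2.3 and Lemma 6.2 there. Since the class $[P_X]$ is flat, $[P_X]=\pm\Lambda_1$ for every $X$.

\section{Projection of the tautological bundle}\label{glue}

Since $\cU=\cU^\vee(H)\otimes\omega_X$, Serre duality gives
\begin{equation}\label{sod}
\D(X)=\langle\cC_X,\cO_X,\cU^\vee,\cO_X(H)\rangle,\qquad \cC_X:=\langle\cU,\Ku(X)\rangle .
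\end{equation}
For $E\in\Ku(X)$ we have $\RHom(\cU,E)=\RHom(P_X,E)$. Thus $\cC_X$ is obtained by gluing an exceptional object to $\Ku(X)$ along $P_X$.

\subsection{Extension groups of the gluing object}

\begin{proposition}\label{simple}
For every $X$ we have $\RHom(P_X,P_X)=\CC\oplus\CC^4[-1]\oplus\CC[-2]$.
\end{proposition}

\begin{proof}
Write $(E_1,\dots,E_4)=(\cO_X,\cU^\vee,\cO_X(H),\cU^\vee(H))$. The functor $\pr$ is the composite of the left mutations through the $E_i$. So $\RHom(P_X,P_X)=\RHom(\cU,\pr(\cU))$ is computed by the bar complex with terms $\RHom(\cU,\cU)=\CC$ and
\[
\RHom(\cU,E_{a_1})\otimes\RHom(E_{a_1},E_{a_2})\otimes\dots\otimes\RHom(E_{a_p},\cU)[p],
\]
for $a_1<\dots<a_p$.

We have $\RHom(E_a,\cU)=0$ for $a<4$ and $\RHom(E_4,\cU)=\CC[-4]$. Hence a chain of length $p$ contributes only in degrees at least $4-p\geq0$. Therefore $\Ext^{<0}(P_X,P_X)=0$. Apart from $\Hom(\cU,\cU)$, the only contribution in degree $0$ comes from
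\[
\Hom(\cU,E_1)\otimes\Hom(E_1,E_2)\otimes\Hom(E_2,E_3)\otimes\Hom(E_3,E_4)=(V^\vee)^{\otimes4}.
\]
It is contained in the common kernel of the three compositions of adjacent factors. We claim that this kernel is zero.

Let $\tau$ lie in it. By Lemma~\ref{omega}, the first and third compositions force $\tau\in\Omega\otimes\Omega$. Suppose that $\tau\ne0$, and write $\tau=\sum_{i=1}^r\omega_i\otimes\omega_i'$ with $r\in\{1,2\}$ minimal. The middle composition is the wedge product into $H^0(\cO_X(H))$. So
\[
\sum_i\iota_a\omega_i\wedge\iota_d\omega_i'\in\Omega\qquad\text{for all }a,d\in V.
\]

If $r=1$, choose $a$ with $\iota_a\omega_1\neq0$. If $r=2$, let $a$ span the kernel of $\omega_2$. Then again $\iota_a\omega_1\ne0$, since otherwise $\Omega$ would be a pencil of forms on a four-dimensional space and would contain a form of rank $2$. In both cases $\iota_a\omega_1\wedge\iota_d\omega_1'$ lies in $\Omega$ and has rank at most $2$. So it vanishes for every $d$. This is absurd, because the forms $\iota_d\omega_1'$ fill a four-dimensional space.

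Thus $\Hom(P_X,P_X)=\CC$. The remaining groups follow from Serre duality in $\Ku(X)$ and $\chi(P_X,P_X)=-2$.
\end{proof}

\begin{lemma}\label{second}
The classes of $P_X$ and $\pr(\cO_X(-H))$ span $\langle\Lambda_1,\Lambda_2\rangle\otimes\mathbb{Q}$.
\end{lemma}

\begin{proof}
The class of $\pr(\cO_X(-H))$ is flat and Hodge over the whole moduli stack, so it lies in $\langle\Lambda_1,\Lambda_2\rangle$. We compute its first Chern class. We have
\begin{gather*}
\chi(E_4,\cO_X(-H))=5,\qquad \chi(E_3,\cO_X(-H))=1,\qquad\chi(E_2,\cO_X(-H))=0,\\
\chi(E_3,E_4)=\chi(E_2,E_3)=5,\qquad\chi(E_2,E_4)=24.
\end{gather*}
Mutating through $E_4,E_3,E_2,E_1$ in turn gives the class
\[
[\cO_X(-H)]-5[E_4]+24[E_3]+k[E_1]
\]
for some $k\in\ZZ$. Its first Chern class is $(-1-15+24)H=8H$, so it is not a multiple of $\Lambda_1$.
\end{proof}

\subsection{Hochschild cohomology of the glued category}

\begin{proposition}\label{inj}
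If $X$ is ordinary, the restriction map $\HH^2(X)\to\HH^2(\cC_X)$ is injective.
\end{proposition}

\begin{proof}
We apply \cite[Theorem 3.3, Proposition 3.7]{Kuz15} to \eqref{sod}. There is a triangle $\mathrm{NHH}^\bullet\to\HH^\bullet(X)\to\HH^\bullet(\cC_X)$. Its first term is computed by a spectral sequence whose first page consists of the spaces
\[
\Ext^\bullet(E_{a_0},E_{a_1})\otimes\dots\otimes\Ext^\bullet(E_{a_{p-1}},E_{a_p})\otimes\Ext^\bullet(E_{a_p},E_{a_0}(2H))[p-4],
\]
for $1\le a_0<\dots<a_p\le3$. The first differential is the Hochschild differential. The only term of total degree $2$ is
\[
\Hom(E_1,E_2)\otimes\Hom(E_2,E_3)\otimes\Hom(E_3,E_1(2H))=V^\vee\otimes V^\vee\otimes H^0(\cO_X(H)).
\]
It suffices to show that the differential is injective on this term.

Let $T$ be in the kernel, viewed as a section of $V^\vee\otimes V^\vee\otimes\cO_X(H)$. The differential has three components, which land in different summands. Their vanishing says:
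\begin{itemize}
\item[(a)] the skew part of $T$ lies in $\Omega\otimes H^0(\cO_X(H))$;
\item[(b)] $T$ maps to zero in $V^\vee\otimes\cU^\vee(H)$ and in $\cU^\vee(H)\otimes V^\vee$.
\end{itemize}
By (b), $T$ is a section of $\cQ^\vee\otimes\cQ^\vee(H)$.

On $\Gr(2,V)$, Bott's theorem shows that $\Sym^2\cQ^\vee(j)$ is acyclic for $j=1,0,-2$, and has cohomology only in degree $2$ for $j=-1$. The Koszul resolution
\[
0\to\cO(-3)\to\cO(-2)\oplus\cO(-1)\to\cO\to\cO_X\to0
\]
then gives $H^0(X,\Sym^2\cQ^\vee(H))=0$. So $T$ is skew. By (a), $T=\omega\otimes\ell$, where $\omega$ spans $\Omega$ and $\ell\in H^0(\cO_X(H))$. At a point $x$ with $\ell(x)\neq0$, condition (b) gives $\cU_x\subset\ker\omega$. This contradicts Lemma~\ref{omega}. Hence $\ell=0$.
\end{proof}

\section{Deformations of Kuznetsov components}\label{deform}

\subsection{Deforming equivalences}
We use the semiregularity theorem of Buchweitz--Flenner and Pridham in the following form \cite{Per26}. Let $\mathcal{Y}\to S$ be a smooth projective family over a smooth variety, and let $K$ be a perfect complex on the fibre $Y_0$. Suppose that $\Ext^{<0}(K,K)=0$, that the semiregularity map $\Ext^2(K,K)\to\HH_{-2}(Y_0)$ is injective, and that $\mathrm{ch}(K)$ remains Hodge along $S$. Then $K$ extends over an \'etale neighbourhood of $0$.

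The next statement is the analogue for GM fourfolds of results in \cite{AT,HR}.

\begin{proposition}\label{spread}
Let $\cX,\cX'\to S$ be families of GM fourfolds over a smooth variety, and let $\Phi\colon\Ku(X_0)\to\Ku(X_0')$ be an equivalence. Suppose that $\Phi^H$ remains a Hodge isometry along $S$. Then, over an \'etale neighbourhood of $0$, the functor $\Phi$ extends to an $S$-linear Fourier--Mukai equivalence $\Phi_S$. The extension is unique near $0$, and it is unique over any first-order deformation.
\end{proposition}

\begin{proof}
Let $K\in\D(X_0\times X_0')$ be the kernel of $\Phi\circ\pr$. It lies in the admissible subcategory $\mathcal{K}$ of functors from $\Ku(X_0)$ to $\Ku(X_0')$, and $\Ext^\bullet(K,K)=\HH^\bullet(\Ku(X_0))$ \cite{Kuz09}. In particular $\Ext^{<0}(K,K)=\Ext^1(K,K)=0$.

The semiregularity map of $K$ takes values in the direct summand $\HH_{-2}(\mathcal{K})$ of $\HH_{-2}(X_0\times X_0')$. By the K\"unneth formula, $\HH_\bullet(\mathcal{K})$ is the space of linear maps $\HH_\bullet(\Ku(X_0))\to\HH_\bullet(\Ku(X_0'))$. The semiregularity map is linear over Hochschild cohomology, so it sends $\xi\in\HH^2(\Ku(X_0))$ to $\Phi_*\circ(\xi\cap-)$. Cap product with the Calabi--Yau class in $\HH_2$ is an isomorphism $\HH^2\to\HH_0$. Hence $K$ is semiregular.

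The map induced by $K$ on cohomology is the composite of the projection, $\Phi^H$ and the inclusion. The first and last of these are induced by kernels defined over $S$. So $\mathrm{ch}(K)$ remains Hodge, and $K$ extends. Lying in $\mathcal{K}$ and defining an equivalence are open conditions on the base. Uniqueness follows from $\Ext^1(K,K)=0$.
\end{proof}

\subsection{Comparing the gluing objects}\label{compare}
Let $\Phi\colon\Ku(X)\to\Ku(X')$ be an equivalence such that
\begin{equation}\label{hyp}
\Phi(P_X)\cong P_{X'},\qquad\Phi^H(\Lambda_2)=\pm\Lambda_2'.
\end{equation}
Choose \'etale charts $(B,0)$ and $(B',0)$ of the moduli stack at $X$ and $X'$. The isometry $\Phi^H$ identifies their local period domains. By (M2), the germ $B\times_\cD B'$ is smooth of dimension $28$ and submersive over both factors.

This germ is a Hodge locus. By \cite{CDK}, it is the germ of a smooth algebraic variety $S$ mapping to $B\times B'$. Pull back the two families to $S$. After an \'etale base change, Proposition~\ref{spread} gives an equivalence $\Phi_S$.

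Let $\mathcal{M}\to S$ be the relative moduli space of objects $E$ in the Kuznetsov components of the second family with class $[P_{X'}]$, $\Hom(E,E)=\CC$ and $\Ext^{<0}(E,E)=0$. It is smooth over $S$ by \cite[Theorem 1.4]{Per22}, and its relative tangent space at $E$ is $\Ext^1(E,E)=\CC^4$. By Proposition~\ref{simple} it has two sections,
\[
s(t)=\Phi_t(P_{X_t}),\qquad s'(t)=P_{X_t'},
\]
and $s(0)=s'(0)$. In local fibre coordinates on $\mathcal{M}$, their difference is a map
\[
\delta:=s'-s\colon(S,0)\to(\Ext^1(P_{X'},P_{X'}),0).
\]

First take $X'=X$ and $\Phi=\mathrm{id}$. The tangent space to the fibre of $S\to B$ is $\ker(d\wp_X)$, and we define
\[
\nu_X:=d\delta|_{\ker(d\wp_X)}.
\]
Concretely, let $X_\kappa$ be the deformation over $R=\CC[\varepsilon]/(\varepsilon^2)$ given by $\kappa\in\ker(d\wp_X)$. The identity deforms uniquely to an equivalence $\Phi_\kappa\colon\Ku(X)_R\to\Ku(X_\kappa)$. Then $\nu_X(\kappa)$ is the class of the deformation $\Phi_\kappa^{-1}(P_{X_\kappa})$ of $P_X$.

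\begin{proof}[Proof of Theorem~\ref{main2}]
The first statement is Proposition~\ref{simple}. The source and target of $\nu_X$ have dimension $4$.

\emph{Ordinary fourfolds.} Suppose that $\nu_X(\kappa)=0$. Then there is an isomorphism $\Phi_\kappa((P_X)_R)\cong P_{X_\kappa}$. Since $P_X$ is simple, we may rescale it so that it reduces to the identity.

A semiorthogonal decomposition is determined by its components and its gluing bimodule \cite[Section 4]{KL}. For $\cC_{X_\kappa}=\langle\cU,\Ku(X_\kappa)\rangle$ this bimodule is $\RHom(P_{X_\kappa},-)$. So $\Phi_\kappa$ extends to an $R$-linear equivalence $(\cC_X)_R\simeq\cC_{X_\kappa}$ which deforms the identity. The composite
\[
\Perf(X_R)\to(\cC_X)_R\simeq\cC_{X_\kappa}\subset\Perf(X_\kappa)
\]
is given by a kernel on $X\times X_\kappa$ \cite{BFN}. This kernel deforms the kernel $K_\cC\in\D(X\times X)$ of the projection onto $\cC_X$.

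By \cite{Toda,HT}, the obstruction to such a deformation is the action of $\kappa\in H^1(X,T_X)\subset\HH^2(X)$ on $K_\cC$. This class lies in $\Ext^2(K_\cC,K_\cC)=\HH^2(\cC_X)$. By naturality with respect to the unit $\cO_\Delta\to K_\cC$, it is the restriction of $\kappa$. Proposition~\ref{inj} now gives $\kappa=0$.

\emph{Special fourfolds.} Keep $X'=X$ and $\Phi=\mathrm{id}$. By uniqueness in Proposition~\ref{spread}, $\Phi_S$ is the identity along the diagonal $B\subset S$, so $s=s'$ there. The derivative of $s'-s$ normal to the diagonal is a holomorphic map between two vector bundles of rank $4$ on a neighbourhood of $0\in B$. Its value at $b$ is $\nu_{X_b}$. Its determinant does not vanish at ordinary fourfolds, and the special ones have codimension $2$ by (M1). So the determinant vanishes nowhere.
\end{proof}

\begin{corollary}\label{etale}
For any $\Phi$ satisfying \eqref{hyp}, the locus $Z=\delta^{-1}(0)\subset S$ is smooth at $0$ and \'etale there over both $B$ and $B'$.
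\end{corollary}

\begin{proof}
First-order deformations of $\Phi$ are unique. Hence $d\delta$ restricts to $\nu_{X'}$ on the tangent space of the fibre of $S\to B$, and to $-\Phi\circ\nu_X$ on that of the fibre of $S\to B'$. Both are isomorphisms by Theorem~\ref{main2}. The claim follows from the implicit function theorem.
\end{proof}

\section{Refined categorical Torelli for Gushel--Mukai fourfolds}\label{torelli}

We first extract the very general case from \cite{GLZ}.

\begin{proposition}\label{generic}
Theorem~\ref{main1} holds if $X$ and $X'$ are very general.
\end{proposition}

\begin{proof}
Let $M$ and $M'$ be the moduli spaces containing $P_X$ and $P_{X'}$. By Theorem~\ref{glz}(1), $\Phi$ sends the objects of $M$ to stable objects. Their phase is constant because $M$ is connected. Since $\Phi$ and its inverse are of Fourier--Mukai type, we get an isomorphism
\[
\tY_{A^\perp}\cong M\xrightarrow{\ \sim\ }M'\cong\tY_{A'^\perp}
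\]
which takes $P_X$ to $P_{X'}$.

Both sides have Picard rank one. The complete linear system of the ample generator defines the double cover onto the sextic. So the isomorphism descends to a linear isomorphism $\PP(V_6^\vee)\to\PP(V_6'^\vee)$ matching the two sextics. It matches the Pl\"ucker points by Theorem~\ref{glz}(3). By (M3) there is an isomorphism $f\colon X\to X'$.

The autoequivalence $f_*^{-1}\circ\Phi$ fixes $P_X$, so it induces an automorphism of $\tY_{A^\perp}$ fixing a point above the Pl\"ucker point. The only non-trivial automorphism of a very general double EPW sextic is the covering involution, which moves that point. So the induced automorphism is trivial. By Theorem~\ref{ppz}, $f_*^{-1}\circ\Phi$ acts trivially on $\Lambda_1^\perp$. It also fixes $\Lambda_1$, so $\Phi^H=f_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
In case (1), $\Phi^H$ carries $\langle\Lambda_1,\Lambda_2\rangle$ onto $\langle\Lambda_1',\Lambda_2'\rangle$ by Lemma~\ref{second}. The same holds in case (3), because both lattices of Hodge classes then have rank two. As $\Phi^H(\Lambda_1)=\pm\Lambda_1'$, both cases reduce to case (2). So \eqref{hyp} holds.

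Let $Z$ be as in Corollary~\ref{etale}, shrunk to a small ball. For each $z\in Z$ we have an equivalence $\Phi_z\colon\Ku(X_z)\to\Ku(X_z')$ which preserves the gluing objects. Since $Z$ is \'etale over $B$ and $B'$, both $X_z$ and $X_z'$ are very general for $z$ in a dense subset of $Z$. For these $z$, Proposition~\ref{generic} gives an isomorphism $X_z\to X_z'$ inducing $\Phi_z^H$.

By (M1), the space of isomorphisms between the two families is finite over $Z$. The isomorphisms inducing $\Phi_z^H$ form a union of connected components of this space. Their image in $Z$ is closed and dense, so it contains $0$.
\end{proof}

\begin{corollary}\label{count}
Fix a GM fourfold $X$. The number of isomorphism classes of GM fourfolds $X'$ with $(\Ku(X'),P_{X'})\simeq(\Ku(X),P_X)$ is at most the number of pairs $\pm u$, where $u\in\cN(X)$ satisfies $u^2=2$ and $(u,\Lambda_1)=0$. In particular it is countable.
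\end{corollary}

\begin{proof}
For each $X'$ choose an equivalence of pairs, and let $u$ be the image of $\Lambda_2'$. Two fourfolds with the same $\pm u$ are isomorphic by Theorem~\ref{main1}(2).
\end{proof}

\section{Gluing objects of Hodge-special fourfolds}\label{special}

Fix a positive multiple $m$ of $4$ which is not a square. We will let an autoequivalence of infinite order move the gluing object around its moduli space.

\begin{lemma}\label{auto}
There is a GM fourfold $X$ with
\[
\cN(X)=\ZZ\Lambda_1\oplus\ZZ\Lambda_2\oplus\ZZ w\cong\langle2\rangle\oplus\langle2\rangle\oplus\langle-2m\rangle
\]
and an autoequivalence $\Psi$ of $\Ku(X)$ such that $\Psi^H$ fixes $\Lambda_1$ and has a real eigenvalue greater than $1$.
\end{lemma}

\begin{proof}
By \cite[Theorem 8.1]{DIM} there is a GM fourfold of discriminant $8m$. Its lattice $\cN$ contains a primitive sublattice of determinant $-8m$ with a basis $\Lambda_1,\Lambda_2,w$. We may assume that $a=(w,\Lambda_1)$ and $b=(w,\Lambda_2)$ lie in $\{0,1\}$. The determinant is $4w^2-2(a^2+b^2)$ and $w^2$ is even. So $a=b=0$ and $w^2=-2m$.

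The lattice $L=\ZZ\Lambda_2\oplus\ZZ w$ is $\ZZ[\sqrt m]$ with twice the norm form. Multiplication by a unit greater than $1$ of norm $1$ is an isometry of $L$. A power of it is trivial on $L^\vee/L$, so it extends by the identity on $L^\perp$ to an isometry $g$ of $\tH$. This $g$ lies in the identity component of $\mathrm{O}(\tH\otimes\mathbb{R})$, so it preserves orientation.

Let $S_w$ be the smooth divisor of deformations on which $w$ stays Hodge. Then $g$ is a Hodge isometry along $S_w$. By (M2) and the density of Noether--Lefschetz loci, some point of $S_w$ has $\operatorname{rk}\cN\geq5$. There $\cN$ is indefinite, hence isotropic by Meyer's theorem.

By Theorem~\ref{ppz}, the Kuznetsov component at this point is the derived category of a twisted K3 surface. Every orientation-preserving Hodge isometry of a twisted K3 surface is induced by an autoequivalence \cite{HS}. We deform an autoequivalence inducing $g$ along $S_w$ by Proposition~\ref{spread}, and let $X$ be a very general fibre.
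\end{proof}

\begin{lemma}\label{stable}
Let $X$ be as in Lemma~\ref{auto}. Every $E\in\Ku(X)$ with $[E]=\pm\Lambda_1$ and $\ext^1(E,E)=4$ is stable for every stability condition.
\end{lemma}

\begin{proof}
The argument follows \cite[Lemma A.5]{BLMS}. All pairings in $\cN(X)$ are even. There is no class of square $-2$, since $x^2+y^2-mz^2=-1$ has no solution modulo $4$. So every stable object $F$ has $[F]^2\geq0$.

Call a semistable object a \emph{block} if its Jordan--H\"older factors are all isomorphic. A block $G$ satisfies
\[
\ext^1(G,G)=[G]^2+2\dim\Hom(G,G)\geq[G]^2+2\geq2.
\]
An object which is not a block fits in a triangle $E'\to E\to E''$ with $\Hom(E',E'')=0$. Indeed, take for $E'$ the first Harder--Narasimhan factor or, in the semistable case, the largest subobject built from a given stable subobject. Mukai's lemma \cite[Lemma 4.6]{GLZ} gives
\[
\ext^1(E',E')+\ext^1(E'',E'')\le\ext^1(E,E).
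\]
By induction, $E$ is filtered by blocks $G_1,\dots,G_r$ with $\sum_i\ext^1(G_i,G_i)\le4$.

If $r=2$, both blocks have square $0$. Then $2=[E]^2=2([G_1],[G_2])$, which contradicts evenness. So $r=1$, and $E$ is stable because its class is primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Take $X$ and $\Psi$ as in Lemma~\ref{auto}. By Proposition~\ref{simple} and Lemma~\ref{stable}, $P_X$ is stable. Let $M$ be the hyperk\"ahler fourfold containing it.

By Lemma~\ref{stable} again, after composing with an even shift, $\Psi$ induces an automorphism $\psi$ of $M$. By Theorem~\ref{ppz}, $\psi$ acts on $H^2(M,\mathbb{R})$ with an eigenvalue greater than $1$. Such an automorphism preserves no non-trivial fibration \cite{LB}. Hence the orbit of a very general point of $M$ is Zariski dense \cite{AC}.

Apply Section~\ref{compare} to the identity of $\Ku(X)$, and let $F$ be the fibre of $S\to B$ through $0$. After shrinking, $F$ is a smooth irreducible fourfold which is quasi-finite over the moduli stack. It parametrizes period partners $X_t$ of $X$ by (M4), and it comes with equivalences $\Phi_t\colon\Ku(X)\to\Ku(X_t)$. By Lemma~\ref{stable} we get a morphism
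\[
\mu\colon F\to M,\qquad t\mapsto\Phi_t^{-1}(P_{X_t}).
\]
Its differential at $0$ is $\nu_X$. By Theorem~\ref{main2} we may shrink $F$ so that $\mu$ is \'etale.

Choose $t_0\in F$ such that $E=\mu(t_0)$ has a Zariski dense orbit under $\psi$. The preimage $\Sigma\subset F$ of this orbit is Zariski dense, because $\mu$ is open. If $t\in\Sigma$ and $\mu(t)=\psi^k(E)$, then
\[
\Phi_t\circ\Psi^k\circ\Phi_{t_0}^{-1}\colon\Ku(X_{t_0})\longrightarrow\Ku(X_t)
\]
sends $P_{X_{t_0}}$ to $P_{X_t}$. By (M4), the fourfolds $X_t$ with $t\in\Sigma$ are Zariski dense among the period partners of $X_{t_0}$. So $X_{t_0}$ has the required property.
\end{proof}

\end{document}
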